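\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator*{\slim}{s-lim}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\Hac}{\mathcal H_{\rm ac}}
\newcommand{\Lh}{\Lambda_{\rm h}}
\newcommand{\1}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\jn}{\langle n\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

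\begin{document}

\title[Toeplitz operators in two variables]{Spectral and scattering theory for Toeplitz operators in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In one variable, a self-adjoint Toeplitz operator is absolutely continuous, and for a smooth symbol its evolution is asymptotically free. We find what replaces these facts on the bidisc. The symbol is a real trigonometric polynomial, and we consider all regular energies whose level curve meets every coordinate circle at most twice. The answer depends on the homology class of the components of this curve. For all classes but one, the free wave operators are complete. For the remaining class they vanish, and the spectral type is governed by the rotation number of a circle diffeomorphism. The attracting cycles of this map give scattering channels which exhaust the absolutely continuous subspace. At irrational rotation numbers the spectrum is pure point, up to a set of Hausdorff dimension zero. No genericity assumption is made. As an application, three impenetrable lattice particles with a light middle particle have an interval of dense point spectrum.
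\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notions}
Let $\omega(\xi)$, $\xi=(x,y)\in\T^2$, $\T=\R/2\pi\Z$, be a real trigonometric polynomial of degree at most $M$ in each variable. Let $\Omega=\omega(D)$ be the operator on $\ell^2(\Z^2)$ which multiplies the Fourier transform $\hat u(\xi)=\sum_n u(n)e^{-in\cdot\xi}$ by $\omega$. The Toeplitz operator with symbol $\omega$ is
\[
Tu=P\Omega u,\qquad u\in\cH=\ell^2(Q),\quad Q=\Z_+^2,
\]
where $\Z_+=\{0,1,\dots\}$ and $P$ is the orthogonal projection onto $\cH$. The Fourier transform identifies $\cH$ with the Hardy space of the bidisc. The spectrum of $T$ is the interval $\omega(\T^2)$, as one sees by moving Weyl sequences of $\Omega$ deep into $Q$.

For one variable the picture is well understood. M.~Rosenblum \cite{Ro} showed that the operator is absolutely continuous and diagonalized it; see also \cite{SY1}. A.~Sobolev and D.~Yafaev \cite{SY2} constructed its scattering theory. They proved that the free wave operators are complete for smooth symbols, and that each jump of the symbol adds one channel.

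In two variables even absolute continuity is lost. For $\omega=\cos(x-y)$ the sum $n_1+n_2$ is conserved, and so $T$ has a basis of eigenvectors. Our aim is to decide at which energies $T$ has absolutely continuous spectrum and to find all scattering channels there.

\subsection{Level curves}
Put $\Sigma_\la=\{\xi:\omega(\xi)=\la\}$ and $v=(v_1,v_2)=\nabla\omega$. A wave with momentum $\xi\in\Sigma_\la$ travels with velocity $v(\xi)$. A collision with the wall $n_1=0$ conserves $\la$ and $y$, and a collision with the wall $n_2=0$ conserves $\la$ and $x$. We study the energies at which this determines the reflected wave.

\begin{definition}\label{simple}
A number $\la\in\omega(\T^2)$ is a \emph{simple} energy if it is not a critical value of $\omega$ and if, on every horizontal circle $y=\mathrm{const}$ and every vertical circle $x=\mathrm{const}$, the function $\omega-\la$ has at most two zeros counted with multiplicity. A simple energy is \emph{trapping} if $v_1v_2<0$ on $\Sigma_\la$, and \emph{non-trapping} otherwise.
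\end{definition}

Simple energies form an open set. On an interval $\Lambda$ of simple energies, either all are trapping or none is (Lemma~\ref{geom}). If $M=1$ and $\omega$ depends on both variables, then all but finitely many energies are simple.

At a trapping energy a wave leaving one wall always heads for the other. Two successive reflections define a diffeomorphism $b_\la$ of the circle. We denote its rotation number by $\rho(\la)$.

\subsection{Scattering channels and spectral types}
The main result is Theorem~\ref{Main}. It gives the following description of $T$ on $\Lambda$.

If $\Lambda$ is non-trapping, then every absolutely continuous state is asymptotically free: $e^{-iTt}f\sim e^{-i\Omega t}f_\pm$ as $t\to\pm\infty$.

If $\Lambda$ is trapping, then no non-zero state is asymptotically free. The absolutely continuous spectrum is the closure of the union of the intervals on which $\rho$ has a constant rational value. Each attracting cycle $\gamma$ of $b_\la$ defines a model evolution
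\begin{equation}\label{model}
(\mathcal U_\gamma(t)h)(n)=\frac1{\sqrt{2\pi}}\int e^{-i\la t}\sum_{\xi\in\gamma(\la)}e^{in\cdot\xi}A_\xi(n,\la)\,d\la .
\end{equation}
The amplitudes $A_\xi$ are of order $|n|^{-1/2}$ and oscillate periodically in $\ln|n|$. They are determined by a function $h$, which we call a profile. We prove that the corresponding wave operators are isometric and asymptotically complete.

On the set where $\rho$ is irrational the spectrum is singular. Outside a set of Hausdorff dimension zero it is pure point, with rapidly decreasing eigenfunctions. If $M=1$, the spectrum is pure point on the whole trapping interval.

We do not treat non-simple energies, where a wave splits at each reflection. We also leave open the nature of the singular spectrum at non-trapping energies, and whether the exceptional set of dimension zero can carry continuous spectrum.

\subsection{Analytic background}
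There are three ingredients.
\begin{enumerate}[\rm(i)]
\item At non-trapping energies we construct a bounded observable which increases at every reflection, grazing ones included. The positive commutator argument of Putnam and Kato then shows that the total time spent at the walls is finite.
\item At trapping energies we reduce the equation $TU=\la U$ to a cohomological equation over $b_\la$. For Diophantine rotation numbers its solutions are, as a rule, smooth.
\item When $b_\la$ is hyperbolic we prove a Mourre estimate. Together with causality, it confines the singularities of the solutions to the attracting cycles, where they can be computed.
\end{enumerate}

\subsection{Related problems}
The Fredholm theory of quarter-plane operators is classical; see \cite{DH}. We know of no earlier completeness theorem for them. Our reduction to the circle is a version, for distributions, of Malyshev's kernel method for random walks in the quarter plane \cite{FIM}.

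The closest analytic results concern internal waves. Attractors were studied by commutator and microlocal methods by Colin de Verdi\`ere and Saint-Raymond \cite{CS} and by Dyatlov and Zworski \cite{DZ}. Dyatlov, Wang and Zworski \cite{DWZ} reduced the problem in a planar domain to a circle map, and Li \cite{Li} considered Diophantine rotation numbers. The operators in these papers are different from ours, but the division into hyperbolic and Diophantine regimes comes from there.

Finally, $T$ is a three-body Hamiltonian with a non-quadratic dispersion relation (Example~\ref{three}). The usual many-body completeness theorems do not cover such operators; see \cite[Sect.~7.2]{BDN}.

\subsection{Structure of the paper}
Sect.~2 contains the necessary facts on operators in one variable and a criterion for free asymptotics. Sect.~3 treats non-trapping energies. In Sect.~4 we derive the equation on the circle and study the singular spectrum. The channels \eqref{model} are constructed in Sect.~5, and their completeness is proved in Sect.~6. The main result and two examples are in Sect.~7.

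\subsection{Notation}
We write $E(\cdot)$ for the spectral measure of $T$ and $\Hac$ for its absolutely continuous subspace. The projection onto $\{n_l\ge0\}$ is $P_l$, and $T_l=P_l\Omega P_l$, $l=1,2$. The projection onto $\{\min(|n_1|,|n_2|)\le M\}$ is $\Pi$. For $u\in\cH$, the vector $(I-P)\Omega u$ belongs to $\Ran\Pi$ and depends only on $\Pi u$. The relation $u(t)\sim u_0(t)$ means that $\|u(t)-u_0(t)\|\to0$ as $t\to+\infty$. The limit $t\to-\infty$ reduces to this one if $\omega$ is replaced by $-\omega$. We assume throughout that $\omega$ has a simple energy, so that it depends on both variables.

\section{Half-line operators. The free channel}

\subsection{Toeplitz operators in one variable}
For a function $a(x)$, let $\tau(a)$ be the compression of $a(D)$ to $\Z_+$. If $a$ is a trigonometric polynomial, this banded matrix acts on arbitrary sequences. Put $z=e^{-ix}$. Suppose that $a$ is real and has exactly two zeros $X_\pm$ counted with multiplicity, labelled so that $\pm a'(X_\pm)\ge0$. By the Fej\'er--Riesz theorem,
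\[
a=a_0|g|^2,\qquad a_0=\epsilon z^{-1}(1-ze^{iX_+})(1-ze^{iX_-}).
\]
Here $|\epsilon|=1$, the function $a_0$ is real, $g$ is a polynomial in $z$ without zeros in $|z|\le1$, and $g(0)>0$. Accordingly,
\begin{equation}\label{fact}
\tau(a)=\tau(\bar g)\tau(a_0)\tau(g).
\end{equation}
Define a sequence $\varphi$ and a non-vanishing function $\beta$ by
\[
\sum_{n\ge0}\varphi(n)z^n=\frac1{g(z)(1-ze^{iX_+})(1-ze^{iX_-})},\qquad \beta=\epsilon z^{-1}\bar g .
\]

\begin{lemma}\label{half}
\begin{enumerate}[\rm(i)]
\item Extend $\varphi$ by zero to $\Z$. Then $a(D)\varphi$ has Fourier transform $\beta$, and $\tau(a)\varphi=0$. If $g$ has no zeros in $|z|\le e^\delta$, then every solution $\psi=O(e^{\delta n})$ of $\tau(a)\psi=0$ is a multiple of $\varphi$.
\item If $X_+\neq X_-$, then
\begin{equation}\label{phi}
\varphi(n)=c^+e^{inX_+}+c^-e^{inX_-}+e(n),\qquad n\ge0,
\end{equation}
where $e$ decays exponentially and
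\begin{equation}\label{cd}
c^\pm=\frac{i\beta(X_\pm)}{a'(X_\pm)},\qquad |c^\pm|^2|a'(X_\pm)|=d:=|e^{iX_+}-e^{iX_-}|^{-1}.
\end{equation}
\item For a real trigonometric polynomial $L$, the commutator $K=i[\tau(a),\tau(L)]$ is a finite matrix, and
\begin{equation}\label{onshell}
(K\varphi,\varphi)=d\,\big(L(X_+)-L(X_-)\big).
\end{equation}
At a double zero $X$ the right-hand side is understood as $L'(X)\sign a''(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity $a\hat\varphi=\beta$ is immediate, and $\beta$ contains only negative powers of $z$. In \eqref{fact}, the matrix $\tau(g)$ is triangular and invertible. The matrix $\tau(\bar g)$ has the inverse $\tau(1/\bar g)$ on sequences of the stated growth. The equation $\tau(a_0)\psi=0$ is a three-term recurrence, whose solution is determined by $\psi(0)$. This proves (i). Part (ii) follows by taking residues, since $|a'(X_\pm)|=|g|^2/d$ at these points.

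To prove (iii), let $\chi_R(n)=\chi(n/R)$, where $\chi\in C_0^\infty$ equals $1$ near $0$. As $\tau(a)\varphi=0$, for large $R$ we have
\[
(K\varphi,\varphi)=\big(i[\chi_R,\tau(a)]\tau(L)\varphi,\varphi\big).
\]
On $e^{inX}$ the operator $i[\chi_R,a(D)]$ acts as multiplication by $-a'(X)\chi_R'(n)+O(R^{-2})$. Substitute \eqref{phi} and let $R\to\infty$. The cross terms oscillate and disappear, and the others give $\sum_\pm a'(X_\pm)|c^\pm|^2L(X_\pm)$. This is \eqref{onshell}. The case of a double zero follows by continuity in $a$.
\end{proof}

The function $\ln g$ is obtained from $\ln(a/a_0)$ by the Riesz projection. Hence all these objects depend smoothly on $a$ as long as $X_+\ne X_-$, and the derivatives of $e$ also decay exponentially. The sequence $e$ is given by a Cauchy integral over a circle $|z|=r>1$. Therefore it stays bounded in $\ell^2$ even when the zeros merge.

We shall use two results of the one-variable theory. Let $w$ be a non-constant real trigonometric polynomial. First, at energies where $a=w-\la$ has exactly two zeros, the spectral density of $\tau(w)$ is
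\begin{equation}\label{dens}
(2\pi d)^{-1}(\,\cdot\,,\varphi)\varphi ;
\end{equation}
see \cite{Ro} or \cite[Sect.~4.2]{SY1}. Second, for every $f$ there is $f_+$ such that $e^{-i\tau(w)t}f\sim e^{-iw(D)t}f_+$; see \cite[Sect.~3.7]{SY2}. The operator $T_1$ is the direct integral over $y$ of the operators $\tau(\omega(\cdot,y))$, and similarly for $T_2$. By dominated convergence,
\begin{equation}\label{halfplane}
\text{for every $f\in\Ran P_l$ there is $f_+$ such that } e^{-iT_lt}f\sim e^{-i\Omega t}f_+ .
\end{equation}

\subsection{Free wave operators}
If $\hat f\in C_0^\infty(\{v_1v_2\ne0\})$, then, up to $O(|t|^{-\infty})$, the vector $e^{-i\Omega t}f$ is supported in a small conic neighbourhood of $t\,v(\supp\hat f)$. Such $f$ are dense. By Cook's criterion the wave operators
\[
W_\pm=\slim_{t\to\pm\infty}e^{iTt}Pe^{-i\Omega t}
\]
exist. They are isometric on the vectors with $\hat f$ supported in $\{\pm v_1>0,\ \pm v_2>0\}$ and vanish on the orthogonal complement. In particular, $W_\pm E_\Omega(\Lambda)=0$ if $\Lambda$ is trapping.

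\subsection{A criterion for free asymptotics}
We need two local decay estimates.

\begin{lemma}\label{smooth}
Let $k\in\Z$, and let $\psi,\chi_1,\chi$ be smooth cut-off functions.
\begin{enumerate}[\rm(i)]
\item If $v_l\neq0$ on $\supp\psi$, then $\int\|\1_{n_l=k}e^{-i\Omega t}\psi(D)f\|^2dt\le C\|f\|^2$.
\item Suppose that $\supp\chi$ consists of simple energies and that $v_2(\xi)\ne0$ whenever $y\in\supp\chi_1$ and $\omega(\xi)\in\supp\chi$. Then
\[
\int\|\1_{n_2=k}e^{-iT_1t}\chi_1(D_2)\chi(T_1)f\|^2dt\le C\|f\|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $\omega$ as a local variable in place of $\xi_l$ and apply the Plancherel theorem in $t$.

By \eqref{dens} and the Plancherel theorem, (ii) reduces to the bound
\[
\Big\|\int F(y)\,d^{-1/2}\varphi\,dy\Big\|_{\ell^2(\Z_+)}^2\le C\int|F|^2dy,\qquad \supp F\subset\supp\chi_1,
\]
uniformly in $\la\in\supp\chi$. Here $\varphi$ and $d$ correspond to $a=\omega(\cdot,y)-\la$, and the integrals are over those $y$ for which $a$ has zeros. Substitute \eqref{phi}. The term $d^{-1/2}e$ is bounded in $\ell^2$. In the other two terms $|d^{-1/2}c^\pm|=|v_1|^{-1/2}$ by \eqref{cd}. Make the change of variable $x=X_\pm(y)$, which is at most two-to-one and satisfies $dy=|v_1/v_2|\,dx$. The Parseval identity then gives the bound $C\int|F|^2|v_2|^{-1}dy$.
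\end{proof}

The next theorem is the last step in both completeness proofs.

\begin{theorem}\label{crit}
Let $\Lambda$ be an open interval of simple energies. Let $z(t)\in\cH$, $t\ge0$, satisfy $i\dot z=Tz+r$ with $r\in L^1(\R_+;\cH)$, so that $f=\lim e^{iTt}z(t)$ exists. Suppose that $f\in E(\Lambda)\cH$ and
\[
\int_0^\infty\|\Pi z(t)\|^2dt<\infty .
\]
Then $f\in\Ran W_+E_\Omega(\Lambda)$. In particular, $f=0$ if $\Lambda$ is trapping.
\end{theorem}

\begin{proof}
We can write the equation in the two forms
\[
i\dot z=\Omega z-(I-P)\Omega z+r=T_1z-(P_1-P)\Omega z+r,
\]
and similarly with $T_2$. The subtracted terms are in $L^2$ with respect to $t$. The first of them is supported on finitely many lines $n_l=k$, and the second on finitely many lines $n_2=k$. By Duhamel's formula, $z(t+s)\sim e^{-iHs}z(t)$ for fixed $s$ and each $H\in\{T,T_1,T_2,\Omega\}$. Integrating over $s$, we see that
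\begin{equation}\label{same}
\chi(H)z(t)\sim\chi(T)z(t),\qquad\chi\in C_0^\infty(\R).
\end{equation}

Fix $\la_0\in\Lambda$. There are finitely many points of $\Sigma_{\la_0}$ where $v_1=0$. At such a point $v_2\neq0$, and its horizontal circle contains no other point of $\Sigma_{\la_0}$. Choose $\chi_1(y)$ supported close to the ordinates of these points and equal to $1$ near them. Choose $\chi_2(x)$ in the same way for the points where $v_2=0$. Let $\chi$ be supported sufficiently close to $\la_0$.

By Lemma~\ref{smooth}(ii) and duality, the Duhamel integral for $e^{iT_1t}\chi_1(D_2)\chi(T_1)z(t)$ converges as $t\to\infty$. In view of \eqref{halfplane} and \eqref{same}, the function $\chi_1(D_2)\chi(\Omega)z(t)$ is asymptotically free. So is $\chi_2(D_1)\chi(\Omega)z(t)$. Further, $v_1v_2\neq0$ on the support of $\psi=(1-\chi_1)(1-\chi_2)\chi(\omega)$. Hence $\psi(D)z(t)$ is asymptotically free by Lemma~\ref{smooth}(i). Since
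\[
\chi(\omega)=\chi_1\chi(\omega)+(1-\chi_1)\chi_2\chi(\omega)+\psi,
\]
we obtain $e^{-iTt}\chi(T)f\sim\chi(\Omega)z(t)\sim e^{-i\Omega t}f_+$ for some $f_+$. Thus $\chi(T)f\in\Ran W_+E_\Omega(\Lambda)$. This range is closed, and a partition of unity on $\Lambda$ completes the proof.
\end{proof}

\section{Non-trapping energies}

\subsection{A monotone observable}

\begin{lemma}\label{geom}
A simple energy $\la$ is trapping if and only if $\Sigma_\la$ consists of two curves of homology class $\pm(1,1)$. If $\la$ is non-trapping, there is a real trigonometric polynomial $L(x,y)$ such that the right-hand side of \eqref{onshell}, with $a=\omega-\la$, is positive on every horizontal and every vertical circle meeting $\Sigma_\la$.
\end{lemma}

\begin{proof}
The condition on $L$ is open in the $C^1$ topology. So it suffices to find a smooth $L$ near $\Sigma_\la$.

Suppose that $\Sigma_\la$ has a contractible component. Lift it to $\R^2$. Every coordinate line meeting the lift does so with multiplicity at least two. By simplicity, both projections of the lift are shorter than $2\pi$, and coordinate circles meeting this component meet no other. Thus all components are contractible, and each bounds a disc where $\omega-\la$ has constant sign. Near each of them take $L=x+y$ if $\omega<\la$ inside, and $L=-x-y$ otherwise.

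In the remaining case all components belong, up to sign, to one primitive class $(k,l)$. Their number is even because $\Sigma_\la$ bounds $\{\omega<\la\}$. Each meets every horizontal circle at least $|l|$ times and every vertical circle at least $|k|$ times. So there are two components, and $|k|,|l|\le1$.

If $kl\ne0$, each component meets every coordinate circle once and transversally. For $kl=1$ we have $v_1v_2<0$. For $kl=-1$ we have $v_1v_2>0$, and we take $L=v_1$.

If $l=0$, then $v_2$ is positive on one component and negative on the other. A horizontal circle meeting one of them does so with multiplicity two and misses the other. We take $L=v_1+C\sign v_2$ with large $C$. The case $k=0$ is symmetric.
\end{proof}

Level curves of an interval of regular values are isotopic. Hence the type of a simple energy is locally constant.

\begin{lemma}\label{poscom}
Let $\la_0$ be non-trapping, let $L$ be as in Lemma~\ref{geom}, and put $B=PL(D)P$. There are bounded operators $\Gamma_1,\Gamma_2$ and a Hilbert--Schmidt operator $\Gamma_0$ such that, for $u\in\cH$, we have $\|\Pi u\|\le C(\|\Gamma_1u\|+\|\Gamma_2u\|)$ and
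\begin{equation}\label{pc}
c\sum_{l=1}^2\|\Gamma_lu\|^2\le(i[T,B]u,u)+C\sum_{l=1}^2\|\Gamma_l(T-\la_0)u\|^2+\|\Gamma_0u\|^2,\qquad c>0.
\end{equation}
\end{lemma}

\begin{proof}
Fix $y$, and put $a=\omega(\cdot,y)-\la_0$ and $K(y)=i[\tau(a),\tau(L(\cdot,y))]$. Choose $\delta>0$ such that $a$ has no zeros in $0<|\Im x|\le\delta$. Then $\tau(a)$ is a Fredholm operator in the space with norm $\|\psi\|_\delta=\|e^{-\delta n}\psi\|$. Its kernel is trivial if $a=\pm|g|^2$ has no real zeros, and is spanned by $\varphi$ otherwise. By \eqref{onshell} the bounded form $K(y)$ is positive definite on this kernel. The distance from $\psi$ to the kernel is at most $C\|\tau(a)\psi\|_\delta$. Therefore
\[
c\|\psi\|_\delta^2\le(K(y)\psi,\psi)+C\|\tau(a)\psi\|_\delta^2 .
\]
This inequality is stable under small changes of $y$. By compactness it holds for all $y$, with common constants and a step function $\delta(y)>0$.

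Let $\Gamma_1$ act in the fibre over $y$ as multiplication by $e^{-\delta(y)n_1}$. Integrating over $y$, we get
\[
c\|\Gamma_1u\|^2\le(K_1u,u)+C\|\Gamma_1(T_1-\la_0)u\|^2,\qquad K_1=i[T_1,P_1L(D)P_1].
\]
The vector $(T_1-T)u$ is supported in $-M\le n_2<0$. Hence $\Gamma_1(T_1-T)P$ is Hilbert--Schmidt. Define $\Gamma_2$ and $K_2$ in the same way. Since $P=P_1+P_2-I+(I-P_1)(I-P_2)$ and $[\Omega,L(D)]=0$, the operator $i[T,B]-P(K_1+K_2)P$ is a finite matrix. Adding the two inequalities, we obtain \eqref{pc}.
\end{proof}

\subsection{Completeness of the free channel}

\begin{theorem}\label{free}
If $\Lambda$ is an open interval of non-trapping energies, then $\Ran W_\pm E_\Omega(\Lambda)=E(\Lambda)\Hac$.
\end{theorem}

\begin{proof}
Fix $\la_0\in\Lambda$ and a small $\varepsilon>0$. Let $f\in\Hac$ have a bounded spectral density supported in $|\la-\la_0|\le\varepsilon$. Such vectors span a dense subset of $E(\Lambda)\Hac$. Put $u(t)=e^{-iTt}f$. By Theorem~\ref{crit} it suffices to prove that $\Gamma_lu\in L^2(dt)$, $l=1,2$. We already know that $\Gamma_0u\in L^2(dt)$, since $\Gamma_0$ is Hilbert--Schmidt and the density is bounded; see \cite[Sect.~XI.3]{RS}.

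Take a real Schwartz function $\theta$ with $\theta(0)=1$ and $\supp\hat\theta\subset[-1,1]$. Put $\theta_s(t)=\theta(st)$ for $0<s\le\varepsilon$. Then
\[
\theta_s\Gamma_l(T-\la_0)u=(i\partial_t-\la_0)(\theta_s\Gamma_lu)-i\theta_s'\Gamma_lu .
\]
The frequencies of $\theta_s\Gamma_lu$ lie within $2\varepsilon$ of $\la_0$. So the $L^2(dt)$ norm of this expression is at most $2\varepsilon\|\theta_s\Gamma_lu\|_{L^2(dt)}+C$. Moreover,
\[
\int\theta_s^2\,(i[T,B]u,u)\,dt=-\int(\theta_s^2)'(Bu,u)\,dt
\]
is bounded uniformly in $s$. Multiply \eqref{pc} by $\theta_s^2$ and integrate. For small $\varepsilon$ we find that $\|\theta_s\Gamma_lu\|_{L^2(dt)}$ is bounded uniformly in $s$. It remains to let $s\to0$.
\end{proof}

\section{Trapping energies. Reduction to the circle}

In Sects.~4--6, $\Lambda$ is an open interval of trapping energies. We often omit $\la$ from the notation.

\subsection{The return map}
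The curve $\Sigma_\la$ consists of two sheets $x=X_\pm(y,\la)$, on which $\pm v_1>0$ and $\mp v_2>0$. The maps $X_\pm$ are analytic diffeomorphisms of $\T$, and
\[
\partial_yX_\pm=\kappa:=-v_2/v_1>0,\qquad \partial_\la X_\pm=1/v_1 .
\]
The return map is $b_\la=X_-^{-1}\circ X_+$. Differentiating the relation $X_-(b,\la)=X_+(y,\la)$, we see that $\partial_\la b>0$. For the iterates,
\begin{equation}\label{iter}
\partial_\la b^m(y)=\sum_{j=1}^m(b^{m-j})'(b^j(y))\,(\partial_\la b)(b^{j-1}(y)),
\end{equation}
and all terms are positive. The rotation number $\rho(\la)$, computed for a continuous family of lifts, is continuous and non-decreasing.

Call $\la$ \emph{hyperbolic} if $b_\la$ has periodic points and none of them has multiplier $1$. Such energies form an open set $\Lh$, on which $\rho$ is locally constant. For each $m$ the equation $b_\la^m(y)=y$ locally defines $\la$ as an analytic function of $y$. The multiplier equals $1$ exactly at the critical points of this function. Therefore
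\begin{equation}\label{countable}
\text{the set }\{\la\in\Lambda:\rho(\la)\in\mathbb Q\}\setminus\Lh\text{ is at most countable.}
\end{equation}

Lemma~\ref{half}, applied on horizontal circles, gives $\varphi_1(n_1;y)$, $e_1(n_1;y)$, $d_1(y)$ and $\beta_1(x,y)$. Applied on vertical circles, it gives $\varphi_2(n_2;x)$, $e_2(n_2;x)$, $d_2(x)$ and $\beta_2(x,y)$. All of them are smooth in $x,y,\la$. On $\Sigma_\la$ the coefficients \eqref{cd} are
\begin{equation}\label{cl}
c_l(\xi)=i\beta_l(\xi)/v_l(\xi),\qquad |c_l|^2|v_l|=d_l .
\end{equation}
Put
\[
\mu(y)=\frac{(\beta_1/\beta_2)(X_+(y),y)}{(\beta_1/\beta_2)(X_+(y),b(y))}.
\]
The function $\beta_1/\beta_2$ has no zeros on $\T^2$, and the two loops in this formula are homotopic. Hence $\ln\mu$ has a smooth branch on $\T\times\Lambda$.

\subsection{The boundary equation}
Let $U$ be a polynomially bounded function on $Q$, extended by zero. The wave front set of $\hat U$ contains only covectors whose components do not have opposite signs. In particular, it contains no covector $\pm v$ conormal to $\Sigma_\la$. This has two standard consequences \cite[Sect.~8.2]{Ho}. First, $\hat U$ can be restricted to $\Sigma_\la$. Second, $\hat U$ is smooth in the direction transversal to $\Sigma_\la$, so that
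\begin{equation}\label{supp}
\text{if $h\in C^\infty(\T^2)$ and $\hat U-h$ is supported on $\Sigma_\la$, then $\hat U=h$.}
\end{equation}
Put $U_1(n_1,y)=\sum_{n_2}U(n)e^{-in_2y}$ and $\alpha_1(y)=U_1(0,y)/\varphi_1(0;y)$. Define $U_2(n_2,x)$ and $\alpha_2(x)$ symmetrically. The sign $\equiv$ means equality modulo smooth functions.

\begin{lemma}\label{bdry}
Suppose that $V=(T-\la)U$ decreases rapidly. Then:
\begin{enumerate}[\rm(i)]
\item $U_l(k,\cdot)\equiv\alpha_l\varphi_l(k;\cdot)$ for all $k\ge0$ and $l=1,2$;
\item $\alpha_1\beta_1+\alpha_2\beta_2\equiv0$ on both sheets of $\Sigma_\la$, and hence
\begin{equation}\label{coh}
\alpha_1\circ b\equiv\mu\,\alpha_1 ;
\end{equation}
\item if $\alpha_1$ is smooth, then $U$ decreases rapidly.
\end{enumerate}
If $U$ depends smoothly on $\la$, and the $\la$-derivatives of $U$ and $V$ satisfy the same hypotheses locally uniformly, then the remainders in {\rm(i)} and {\rm(ii)} are smooth jointly with $\la$.
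\end{lemma}

\begin{proof}
We have $(T_1-\la)U=V+(P_1-P)\Omega U$, and the last term is supported in $-M\le n_2<0$. Therefore $\tau(\omega(\cdot,y)-\la)U_1(\cdot,y)$ is a sequence of smooth functions of $y$, each derivative of which is polynomially bounded in $n_1$. The operator $\tau(1/\bar g)$ preserves this property. By \eqref{fact}, the sequence $\tau(g)U_1$ thus satisfies the recurrence $\tau(a_0)\psi=0$ up to smooth terms. Solving the recurrence and inverting the triangular matrix $\tau(g)$, we obtain (i).

Next, $(\Omega-\la)U-V$ differs from $(I-P_1)\Omega U+(I-P_2)\Omega U$ by a finitely supported function. The term $(I-P_l)\Omega U$ involves only $U_l(k,\cdot)$ with $k<M$. By (i) and Lemma~\ref{half}(i),
\begin{equation}\label{kernel}
(\omega-\la)\hat U\equiv\alpha_1(y)\beta_1+\alpha_2(x)\beta_2\quad\text{on }\T^2 .
\end{equation}
The restriction of the left-hand side to $\Sigma_\la$ is zero. This proves the first relation in (ii). Writing it at the points $(X_+(y),y)$ and $(X_+(y),b(y))$ and eliminating $\alpha_2$, we get \eqref{coh}. All these steps respect smooth dependence on $\la$.

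If $\alpha_1$ is smooth, then so is $\alpha_2$. By \eqref{kernel}, $(\omega-\la)\hat U$ is then a smooth function vanishing on $\Sigma_\la$. So it equals $(\omega-\la)h$ with smooth $h$, and $\hat U=h$ by \eqref{supp}.
\end{proof}

\subsection{Irrational rotation numbers}
We use two known theorems. The spectral measure of $T$ is carried by the set of $\la$ for which $TU=\la U$ has a non-zero polynomially bounded solution \cite{Be}. A smooth orientation-preserving diffeomorphism of $\T$ with a Diophantine (that is, irrational and non-Liouville) rotation number is smoothly conjugate to a rotation \cite{Yo}. The first step below is similar in spirit to a result of Tsujii \cite{Ts}.

\begin{theorem}\label{irr}
There is a set $\mathcal N\subset\Lambda$ of Hausdorff dimension zero with the following property. If $\rho(\la)$ is irrational and $\la\notin\mathcal N$, then every polynomially bounded solution of $TU=\la U$ decreases rapidly. Thus the spectrum of $T$ on $\{\rho\notin\mathbb Q\}\setminus\mathcal N$ is pure point.
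\end{theorem}

\begin{proof}
It suffices to work on a compact subinterval, where $0<c\le\partial_\la b\le C$.

\emph{Liouville rotation numbers.} Suppose that $\rho(\la)>k/m$, and let $\la_*$ be the infimum of such $\la$. Then $b^m_{\la_*}(y)\ge y+2\pi k$ for all $y$. By \eqref{iter}, $\partial_\la b^m\ge c$, and hence $b_\la^m(y)\ge y+2\pi k+c(\la-\la_*)$. It follows that
\[
\la-\la_*\le2\pi c^{-1}m\,(\rho(\la)-k/m).
\]
The case $\rho(\la)<k/m$ is symmetric. So the energies with $0<|\rho-k/m|<m^{-N}$ for some $k$ are covered by $O(m)$ intervals of length $O(m^{1-N})$. A Liouville rotation number satisfies such an inequality for infinitely many $m$, whatever $N$ is. The corresponding energies therefore form a set of dimension zero.

\emph{Diophantine rotation numbers.} Let $\sigma$ be a smooth diffeomorphism with $\sigma\circ b=\sigma+2\pi\rho$. Using Fourier series in the variable $\sigma$, we find a smooth function $\eta$ and a constant $\theta\in\mathbb C$ such that $\ln\mu=\theta+\eta\circ b-\eta$. By \eqref{coh}, the distribution $\alpha=(e^{-\eta}\alpha_1)\circ\sigma^{-1}$ satisfies $\alpha(\cdot+2\pi\rho)\equiv e^\theta\alpha$. Comparing Fourier coefficients, we see that $\alpha$ is smooth, unless for every $N$
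\begin{equation}\label{res}
\dist\big(2\pi k\rho(\la)-\Im\theta(\la),\,2\pi\Z\big)<|k|^{-N}\quad\text{for infinitely many }k\in\Z .
\end{equation}
By Lemma~\ref{bdry}(iii), it remains to show that the energies with this property form a set of dimension zero.

Let $\Lambda_j$ be the set of Diophantine energies for which $\sigma'\ge1/j$ and $|\eta'|\le j$. Take $\la<\la'$ in $\Lambda_j$. Let $\sigma,\eta$ correspond to $\la$, and let $\nu$ be the invariant probability measure of $b_{\la'}$. Then
\begin{align*}
2\pi(\rho(\la')-\rho(\la))&=\int(\sigma\circ b_{\la'}-\sigma\circ b_\la)\,d\nu\ \ge\ cj^{-1}(\la'-\la),\\
\theta(\la')-\theta(\la)&=\int(\ln\mu_{\la'}-\ln\mu_\la+\eta\circ b_\la-\eta\circ b_{\la'})\,d\nu=O(j(\la'-\la)).
\end{align*}
Thus, for large $|k|$, the function $2\pi k\rho-\Im\theta$ does not decrease distances on $\Lambda_j$. Its values are $O(|k|)$. Hence the inequality in \eqref{res} defines a subset of $\Lambda_j$ covered by $O(|k|)$ sets of diameter at most $2|k|^{-N}$. Since $N$ is arbitrary, we get a set of dimension zero in each $\Lambda_j$.
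\end{proof}

\subsection{Symbols of degree one}

\begin{theorem}\label{small}
If $M=1$, then the spectrum of $T$ in $\Lambda$ is pure point. The eigenvalues are dense in $\Lambda$, and $\rho$ is rational at each of them.
\end{theorem}

\begin{proof}
Since $M=1$, the function $|v_1|$ has the same value at the two points of $\Sigma_\la$ on a horizontal circle. Likewise, $|v_2|$ depends on $x$ only. Both maps $X_\pm$ send the measure $dy/|v_1|$ to $dx/|v_2|$. So $b_\la$ preserves a smooth positive measure and is smoothly conjugate to a rotation. By \eqref{iter}, each rational value of $\rho$ is taken at most once.

Let $\rho(\la)$ be irrational, and let $U$ be a polynomially bounded solution of $TU=\la U$. Then $(\Omega-\la)U$ is supported on the lines $n_1=-1$ and $n_2=-1$. Therefore
\[
e^{-i(x+y)}(\omega-\la)\hat U=f_1(y)+f_2(x)
\]
with distributions $f_1,f_2$ on $\T$. Restricting to the two sheets, we obtain $f_1=-f_2\circ X_\pm$, whence $f_1\circ b=f_1$. So $f_1$ is constant and $f_2=-f_1$. Thus $(\omega-\la)\hat U=0$, and $U=0$ by \eqref{supp}.

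The spectral measure in $\Lambda$ is therefore carried by the countable set $\{\rho\in\mathbb Q\}$. The eigenvalues are dense because $\Lambda$ lies in the spectrum of $T$.
\end{proof}

\section{Attracting cycles. A model evolution}

\subsection{Profiles}
Let $I$ be a component of $\Lh$. For $\la\in I$ the periodic points of $b_\la$ have a common period $p$ and depend analytically on $\la$. Attracting and repelling points alternate. Fix an attracting cycle $y_j(\la)$, $y_{j+1}=b(y_j)$, $j\in\Z/p\Z$. Put $x_j=X_+(y_j)=X_-(y_{j+1})$. The $2p$ distinct points
\[
\xi_j^+=(x_j,y_j),\qquad \xi_{j+1}^-=(x_j,y_{j+1})
\]
form a subset $\gamma(\la)$ of $\Sigma_\la$. We call them vertices, and we call $\gamma$ an \emph{attracting family} over $I$. We have
\[
q:=\frac1{(b^p)'(y_0)}=\prod_j\frac{\kappa(\xi_j^-)}{\kappa(\xi_j^+)}>1 .
\]
Differentiating $b^p(y_j)=y_j$ and $x_j=X_+(y_j)$ with respect to $\la$, we find that
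\begin{equation}\label{out}
y_j'(\la)>0,\qquad x_j'(\la)>0 .
\end{equation}

\begin{definition}
A \emph{profile} is a collection $h$ of functions $h_j(s,\la)$, $\tilde h_j(s,\la)$ of $s>0$ and $\la\in I$ such that
\begin{equation}\label{match}
c_1(\xi)\,h_i(\kappa(\xi)s)=c_2(\xi)\,\tilde h_j(s)\quad\text{at every vertex }\xi=(x_j,y_i).
\end{equation}
It is \emph{regular} if these functions are smooth and vanish for $\la$ outside a compact subset of $I$.
\end{definition}

One may think of $h_i(s)$ as the amplitude of the wave hitting the wall at the point $(0,s)$, and of $\tilde h_j(s)$ as the amplitude at $(s,0)$. By \eqref{cl}, relation \eqref{match} implies that the map $s\mapsto\kappa s$ sends the measure $d_2(x_j)|\tilde h_j|^2ds$ to the measure $m_i(ds)=d_1(y_i)|h_i|^2ds$.

Following \eqref{match} round the cycle, we see that a profile is determined by $h_0$. The only condition on $h_0$ is
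\begin{equation}\label{scale}
h_0(qs)=\mu_\gamma h_0(s),\qquad \mu_\gamma=\prod_j\frac{(c_1/c_2)(\xi_j^+)}{(c_1/c_2)(\xi_j^-)}=q^{-1}\prod_j\mu(y_j).
\end{equation}
Here we used $c_1/c_2=-\kappa\beta_1/\beta_2$. Since $|c_1/c_2|^2=\kappa d_1/d_2$, we have $|\mu_\gamma|=q^{-1/2}$. Thus $m_0$ is invariant under dilation by $q$. Let $\cH_\gamma$ be the Hilbert space of profiles with the norm
\[
\|h\|^2=\int_Im_0([1,q))\,d\la=\int_I\int_1^{q(\la)}d_1(y_0)|h_0(s,\la)|^2\,ds\,d\la .
\]
Regular profiles are dense in $\cH_\gamma$. Multiplication by $\la$ in $\cH_\gamma$ has Lebesgue spectrum of infinite multiplicity on $I$. For a regular profile and $s\ge s_0>0$, relation \eqref{scale} gives
\begin{equation}\label{symb}
|\partial_s^m\partial_\la^kh_j|+|\partial_s^m\partial_\la^k\tilde h_j|\le Cs^{-1/2-m}(1+|\ln s|)^k .
\end{equation}

At a vertex $\xi=(x_j,y_i)$ define the amplitude
\[
A_\xi(n)=c_1(\xi)h_i(n_2+\kappa n_1)=c_2(\xi)\tilde h_j(n_1+n_2/\kappa),\qquad n\in\R_+^2\setminus\{0\}.
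\]
It satisfies the transport equation $v(\xi)\cdot\nabla A_\xi=0$. On $Q$ put $\Psi=\Psi^0+\Psi^1+\Psi^2$, where
\begin{gather*}
\Psi^0(n,\la)=\sum_{\xi\in\gamma(\la)}e^{in\cdot\xi}A_\xi(n),\\
\Psi^1(n,\la)=\sum_je^{in_2y_j}h_j(n_2)e_1(n_1;y_j),\qquad
\Psi^2(n,\la)=\sum_je^{in_1x_j}\tilde h_j(n_1)e_2(n_2;x_j).
\end{gather*}
Terms in which the argument of the profile vanishes are set equal to zero. By \eqref{phi}, for fixed $n_1$ and $n_2\to\infty$,
\begin{equation}\label{wall}
\Psi(n,\la)=\sum_je^{in_2y_j}h_j(n_2)\varphi_1(n_1;y_j)+O(n_2^{-3/2}).
\end{equation}
The symmetric formula holds near the other wall.

\begin{lemma}\label{quasi}
For a regular profile, the function $r=(T-\la)\Psi$ satisfies
\[
|\partial_\la^kr(n,\la)|\le C\jn^k\big(\jn^{-5/2}+\jn^{-3/2}e^{-c\min(n_1,n_2)}\big),\qquad k=0,1.
\]
\end{lemma}

\begin{proof}
By symmetry, let $n_1\le n_2$ with $n_2$ large. Then $\Psi^2$ is exponentially small. If $n_1<M$, use \eqref{wall}. Freezing $h_j$ at the point $n_2$ costs $O(n_2^{-3/2})$, and $T-\la$ annihilates $e^{in_2y_j}\varphi_1$. If $n_1\ge M$, then $T$ acts as $\Omega$. By Taylor's formula,
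\[
(\Omega-\la)e^{in\cdot\xi}A_\xi=e^{in\cdot\xi}\big((\omega(\xi)-\la)A_\xi-iv\cdot\nabla A_\xi+O(|n|^{-5/2})\big),
\]
and the first two terms vanish. In $\Psi^1$, freezing $h_j$ costs $O(n_2^{-3/2}e^{-cn_1})$, and $\Omega-\la$ annihilates $e^{in_2y_j}e_1$ for $n_1\ge M$. These cancellations hold identically in $\la$. By \eqref{symb}, differentiation of the remainders costs at most a factor $\jn$.
\end{proof}

\subsection{Wave operators}
For any of these functions of $\la$, put
\[
\Psi(t)=(2\pi)^{-1/2}\int e^{-i\la t}\Psi(\cdot,\la)\,d\la
\]
and so on. Thus $\Psi^0(t)=\mathcal U_\gamma(t)h$ is the model evolution \eqref{model}. By \eqref{out}, the phases have $\la$-derivatives at least $c|n|-t$ in $\Psi^0$, at least $cn_2-t$ in $\Psi^1$, and at least $cn_1-t$ in $\Psi^2$. Integration by parts shows that $\Psi^l(t)$ is a smooth function with values in $\cH$, and that $\|\Psi(t)\|\to0$ as $t\to-\infty$. Moreover,
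\begin{equation}\label{approx}
T\Psi(t)-i\dot\Psi(t)=r(t).
\end{equation}

\begin{lemma}\label{layer}
$\|\Psi^1(t)\|+\|\Psi^2(t)\|\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Consider one term of $\Psi^1$, and put
\[
F(m,s)=\int e^{i(my_j-\la t)}h_j(s,\la)e_1(\cdot;y_j)\,d\la\in\ell^2(\Z_+).
\]
Since $y_j'>0$, Bessel's inequality gives $\sum_m\|\partial_s^kF(m,s)\|^2\le Cs^{-1-2k}$ for $s\ge1$, $k=0,1$, uniformly in $t$. For $R\le m\le2R$,
\[
\|F(m,m)\|^2\le C\int_R^{2R}\big(R^{-1}\|F(m,s)\|^2+R\|\partial_sF(m,s)\|^2\big)ds .
\]
Hence $\sum_{m\ge R}\|F(m,m)\|^2\le C/R$. For fixed $m$ we have $F(m,m)\to0$ by the Riemann--Lebesgue lemma.
\end{proof}

\begin{theorem}\label{wave}
For every regular profile, $r\in L^1(\R;\cH)$ and the limit
\[
W_\gamma h=\lim_{t\to\infty}e^{iTt}\mathcal U_\gamma(t)h=\lim_{t\to\infty}e^{iTt}\Psi(t)
\]
exists. It extends to an isometry $W_\gamma:\cH_\gamma\to E(I)\Hac$ such that $TW_\gamma h=W_\gamma(\la h)$. The ranges of $W_\gamma$ for different attracting families are orthogonal.
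\end{theorem}

\begin{proof}
By the Plancherel theorem, interpolation and Lemma~\ref{quasi},
\[
\int\langle t\rangle^{3/2}\|r(t)\|^2dt\le C\sum_n\|r(n,\cdot)\|^2_{H^{3/4}}\le C\sum_n\big(\jn^{-7/2}+\jn^{-3/2}e^{-c\min(n_1,n_2)}\big)<\infty .
\]
So $r\in L^1$. The limit exists by \eqref{approx} and Lemma~\ref{layer}. A shift of $t$ gives the intertwining relation.

Let us compute the norm. By \eqref{approx}, $\frac d{dt}\|\Psi(t)\|^2=-2\Im(r(t),\Psi(t))$. Since $\Psi(t)\to0$ as $t\to-\infty$, the Plancherel theorem yields
\[
\|W_\gamma h\|^2=\int_IJ(\la)\,d\la,\qquad J=-2\Im\sum_nr(n,\la)\overline{\Psi(n,\la)} .
\]
This series converges absolutely and uniformly in $\la$. Let $\chi_R(n)=\chi(n/R)$, where $\chi\in C_0^\infty(\R^2)$ is real and equals $1$ near $0$. Then
\[
J=-\lim_{R\to\infty}(i[T,\chi_R]\Psi,\Psi).
\]
The entries of $[T,\chi_R]$ are $O(R^{-1})$ and vanish unless $|n|\asymp R$, where $|\Psi|^2\le C/R$. So the points within distance $\sqrt R$ of the walls do not contribute to the limit. At the other points $\Psi$ can be replaced by $\Psi^0$, and $i[T,\chi_R]$ acts on $e^{in\cdot\xi}A_\xi$ as multiplication by $v(\xi)\cdot\nabla\chi_R$, up to an error $O(R^{-5/2})$. Cross terms with different vertices tend to zero by summation by parts. The remaining terms are Riemann sums, so that
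\[
J=-\lim_{R\to\infty}\sum_{\xi\in\gamma(\la)}\int_{\R_+^2}v(\xi)\cdot\nabla\chi_R\,|A_\xi|^2\,dn .
\]

Foliate the quadrant by segments parallel to $v(\xi)$, labelled by their endpoint $(0,s)$. By \eqref{cl}, the term with $\xi=(x_j,y_i)$ is the integral, with respect to $m_i(ds)$, of the value of $\chi_R$ at the beginning of the segment minus its value at the end. The measures $m_i$ are carried into each other along these segments. So the sum over the cycle telescopes:
\[
J=\lim_{R\to\infty}\int_0^\infty\big(\chi_R(0,s)-\chi_R(0,qs)\big)\,m_0(ds)=m_0([1,q)).
\]
The last equality uses the dilation invariance of $m_0$. Thus $W_\gamma$ is isometric, and its range lies in $E(I)\Hac$ by the intertwining relation.

Different families over $I$ have different vertices. The same calculation, applied to a sum of their functions $\Psi$, proves orthogonality. For families over different intervals it follows from the intertwining relation.
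\end{proof}

\section{Completeness at hyperbolic energies}

\subsection{The Mourre estimate}
Fix $\la_0\in I$.

\begin{lemma}\label{escape}
There are real trigonometric polynomials $F_1(x)$, $F_2(y)$ such that $F_1v_1+F_2v_2>0$ on $\Sigma_{\la_0}$.
\end{lemma}

\begin{proof}
It suffices to find continuous functions. Put $b_*F=(b'F)\circ b^{-1}$. Write $1=\chi_++\chi_-$, where $\chi_+$ vanishes near the repelling points and $\chi_-$ near the attracting points. On $\supp\chi_\pm$ the derivatives of $b^{\pm k}$ tend to zero exponentially. So the series
\[
F_2=\sum_{k\ge0}b_*^k\chi_+-\sum_{k\ge1}b_*^{-k}\chi_-
\]
converge uniformly, and $F_2-b_*F_2=1$. In particular, $b'F_2<F_2\circ b$. We can therefore choose $F_1$ such that
\[
X_+'F_2<F_1\circ X_+<(X_-'F_2)\circ b .
\]
These two inequalities say that $v_1(F_1-\kappa F_2)>0$ on the two sheets.
\end{proof}

Let $A_l=\frac12(n_l\tau(F_l)+\tau(F_l)n_l)$ act in the variable $n_l$, and put $A=A_1+A_2$. This is a banded matrix with entries $O(\jn)$. By Nelson's commutator theorem it is essentially self-adjoint on finitely supported functions.

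\begin{lemma}\label{mourre}
All iterated commutators of $T$ with $A$ are bounded. For a small open interval $\Delta\ni\la_0$,
\[
E(\Delta)\,i[T,A]\,E(\Delta)\ge cE(\Delta)-K,\qquad c>0,
\]
with a compact operator $K$.
\end{lemma}

\begin{proof}
Consider the operators on $\ell^2(\Z_+)$ of the form $\tau(a)$ plus a finite matrix, where $a$ is a trigonometric polynomial. The map $X\mapsto i[X,A_l]$ preserves this class and replaces $a$ by $F_la'$. Since $T$ is a finite sum of tensor products of such operators, all commutators are bounded. Moreover, $i[T,A]$ differs from the Toeplitz operator with symbol $F_1v_1+F_2v_2$ by a bounded operator localized near the walls.

By Lemma~\ref{escape}, $F_1v_1+F_2v_2+C(\omega-\la_0)^2\ge2c>0$ on $\T^2$. Hence, for some $N$,
\begin{equation}\label{m1}
(i[T,A]u,u)\ge2c\|u\|^2-C\|(T-\la_0)u\|^2-C\sum_l\|\1_{n_l\le N}u\|^2 .
\end{equation}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $y$,
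\begin{equation}\label{m2}
\|\1_{n\le N}\psi\|^2\le\varepsilon\|\psi\|^2+C_\varepsilon\|\tau(\omega(\cdot,y)-\la_0)\psi\|^2 .
\end{equation}
Indeed, otherwise a weak limit of normalized counterexamples would be a non-zero $\ell^2$ solution of $\tau(\omega(\cdot,y)-\la_0)\psi=0$ for some $y$. This is impossible because $\varphi_1\notin\ell^2$.

Integrate \eqref{m2} over $y$ and apply it to $\zeta(n_2/R)u$. Here $\zeta$ is smooth, $0\le\zeta\le1$, $\zeta(s)=0$ for $s\le1$, and $\zeta(s)=1$ for $s\ge2$. For $R>M$ we have $\|(T_1-\la_0)\zeta(n_2/R)u\|\le\|(T-\la_0)u\|+C\|u\|/R$. Taking $R$ large, we get
\[
\|\1_{n_1\le N}u\|^2\le2\varepsilon\|u\|^2+2C_\varepsilon\|(T-\la_0)u\|^2+\|\1_{n_1\le N,\,n_2\le2R}\,u\|^2 .
\]
The same holds for the other wall. Substitute these bounds into \eqref{m1}, and choose first $\varepsilon$ and then $\Delta$ small.
\end{proof}

By Mourre's theorem \cite{Mo}, $T$ has no singular continuous spectrum in $I$. Its eigenvalues in $I$ have finite multiplicities and do not accumulate in $I$. If $\la_0$ is not an eigenvalue, we can shrink $\Delta$ so that Lemma~\ref{mourre} holds with $K=0$. Consequently the vectors
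\begin{equation}\label{nice}
f=\chi(T)f_0,\qquad \chi\in C_0^\infty(\Delta),\quad f_0\text{ finitely supported},
\end{equation}
with such intervals $\Delta$, span a dense subset of $E(I)\Hac$. Fix such a vector and put $u(t)=e^{-iTt}f$. For each $N$ we have $\|\jn^Ne^{-iTt}f_0\|\le C\langle t\rangle^N$, because $T$ is banded. Hence the same bound holds for $u(t)$.

\begin{lemma}\label{minvel}
There is $\delta>0$ such that $\|\1_{|n|\le\delta t}\,u(t)\|=O(t^{-\infty})$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
We use \cite[Theorem~1.1]{HSS}. Under the conclusions of Lemma~\ref{mourre} with $K=0$, it states that for $0<\vartheta<c$ and all $N$,
\[
\|\1_{A<a+\vartheta t}\,e^{-iTt}\chi(T)\,\1_{A>a}\|\le C_Nt^{-N}
\]
uniformly in $a\in\R$. Take $a=-\vartheta t/2$. Since $f_0$ lies in the domain of every power of $A$, we obtain $\|\1_{A<\vartheta t/2}\,u(t)\|=O(t^{-\infty})$. Further, for $N=\lceil\delta t\rceil$ and large $t$ we have $\|A^N\1_{|n|\le\delta t}\|\le(C\delta t)^N$. Therefore $\|\1_{|n|\le\delta t}\1_{A\ge\vartheta t/2}\|\le(2C\delta/\vartheta)^N$. This is exponentially small if $\delta$ is small.
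\end{proof}

\subsection{Singularities of the boundary data}
Let $\zeta(t)$ be smooth, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Put
\[
U(n,\la)=(2\pi)^{-1/2}\int e^{i\la t}\zeta(t)u(t,n)\,dt .
\]
By Lemma~\ref{minvel}, $U$ is smooth in $\la$ and $|\partial_\la^kU|\le C\jn^{k+1}$. The function $(T-\la)U$ is the Fourier transform of $-i\zeta'u$, so it decreases rapidly together with its $\la$-derivatives. Thus Lemma~\ref{bdry} applies, with $\la\in\Delta$ as a parameter.

\begin{lemma}\label{away}
The distribution $\alpha_1(y,\la)$ is smooth away from the attracting periodic points.
\end{lemma}

\begin{proof}
Up to a smooth factor, $\alpha_1$ equals
\[
\sum_m\int e^{i(\la t-my)}\zeta(t)u(t,(0,m))\,dt .
\]
The integrand vanishes unless $m,t\ge0$, and it decreases rapidly in the region $m\le\delta t$. So $\WF(\alpha_1)$ consists of positive multiples of covectors $t\,d\la-dy$ with $t\ge0$.

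By \eqref{coh}, this set is invariant under the map $(y,\la)\mapsto(b_\la(y),\la)$. Suppose that it contains $t\,d\la-dy$ at a point $y$ which is not an attracting periodic point. Put $y^{(k)}=b^{-k}(y)$. Pulling the covector back to $y^{(k)}$, we find that $t-\partial_\la b^k(y^{(k)})\ge0$ for all $k$. But the points $y^{(k)}$ approach a repelling cycle. By \eqref{iter},
\[
\partial_\la b^k(y^{(k)})\ge c\,(b^{k-1})'(y^{(k-1)})\to\infty ,
\]
which is a contradiction.
\end{proof}

\begin{lemma}\label{conormal}
For each attracting family $\gamma$ there is a smooth profile $h^\gamma$ over $\Delta$ with the following property. If $\Psi_\gamma$ is the corresponding function of Sect.~5.1, then
\[
\Pi\Big(U-\sum_\gamma\Psi_\gamma\Big)(n,\la)=O(\jn^{-3/2})
\]
locally uniformly in $\la\in\Delta$.
\end{lemma}

\begin{proof}
All estimates below are locally uniform in $\la$. Say that a distribution has \emph{amplitude} $h(s)$ at $y_0$ if, near $y_0$, it differs by a smooth function from $\int e^{-is(y-y_0)}a(s)\,ds$, where
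\[
\partial_s^ka=O(\langle s\rangle^{-1/2-k})\ \text{ for all }k,\qquad a=\1_{s>0}\,h+O(|s|^{-3/2})\ \text{ as }|s|\to\infty .
\]
We use the transformation rules for conormal distributions \cite[Sect.~18.2]{Ho}. Multiplication by a smooth function multiplies the amplitude by the value of this function at $y_0$. A change of variable $y=y(w)$ with derivative $\kappa>0$ at the point in question replaces $h(s)$ by $\kappa^{-1}h(s/\kappa)$.

Fix $\gamma$. By the Koenigs theorem there is a local coordinate $w=y-y_0+O((y-y_0)^2)$, analytic in $(y,\la)$, in which $b^p$ is the map $w\mapsto w/q$. Iterating \eqref{coh}, we get $\alpha_1(w/q)\equiv\mu_p(w)\alpha_1(w)$. Here $\mu_p$ is smooth, and $\mu_p(0)=q\mu_\gamma$ by \eqref{scale}. The product
\[
\Theta(w)=\prod_{k\ge0}\frac{\mu_p(0)}{\mu_p(q^{-k}w)}
\]
is smooth, and $\Theta(0)=1$. Let $\alpha$ be $\alpha_1/\Theta$ multiplied by a cut-off function equal to $1$ near $w=0$. By Lemma~\ref{away}, $\alpha(w/q)-q\mu_\gamma\alpha(w)$ is smooth and compactly supported.

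The Fourier transform $a(s)=(2\pi)^{-1}\int e^{isw}\alpha(w)\,dw$ is smooth in $(s,\la)$. By the above,
\[
a(qs)-\mu_\gamma a(s)=S(s),
\]
where $S$ is a Schwartz function depending smoothly on $\la$. For $s\ne0$ put
\[
h_0(s)=a(s)+\sum_{k\ge0}\mu_\gamma^{-k-1}S(q^ks).
\]
This function is smooth and satisfies \eqref{scale} exactly. The difference $a-h_0$ decreases rapidly as $|s|\to\infty$, together with its derivatives. The description of $\WF(\alpha_1)$ above shows that $a(s)$ decreases rapidly as $s\to-\infty$. Hence $h_0=0$ for $s<0$. Thus $\alpha_1$ has amplitude $h_0$ at $y_0$. Let $h^\gamma$ be the profile determined by $h_0$.

Now apply Lemma~\ref{bdry}(ii) at a vertex $(x_j,y_i)$. If one of $\alpha_1$, $\alpha_2$ has an amplitude there, then so does the other. These amplitudes $h$, $\tilde h$ are related by
\[
\beta_1h(s)+\beta_2\kappa^{-1}\tilde h(s/\kappa)=0 .
\]
Since $\beta_l=-ic_lv_l$ and $v_2=-\kappa v_1$, this is exactly \eqref{match}. Going round the cycle, we conclude that $\alpha_1$ has amplitude $h_j$ at $y_j$ and that $\alpha_2$ has amplitude $\tilde h_j$ at $x_j$. Away from the attracting cycles both distributions are smooth.

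Finally, take Fourier coefficients in Lemma~\ref{bdry}(i). For fixed $n_1$ we obtain
\[
U(n,\la)=\sum_\gamma\sum_je^{in_2y_j}h_j(n_2)\varphi_1(n_1;y_j)+O(n_2^{-3/2}),
\]
and symmetrically near the other wall. It remains to compare this with \eqref{wall}.
\end{proof}

\subsection{Asymptotic completeness}

\begin{theorem}\label{hyp}
We have $E(I)\Hac=\bigoplus_\gamma\Ran W_\gamma$, where the sum is over the attracting families over $I$.
\end{theorem}

\begin{proof}
The right-hand side is closed. So it suffices to show that it contains the vectors \eqref{nice}. Choose $\chi_1\in C_0^\infty(\Delta)$ equal to $1$ on $\supp\chi$. The profiles $\chi_1h^\gamma$ are regular. Let $\Psi(t)$ be the sum of the corresponding functions.

The inverse Fourier transform $u_1(t)$ of $\chi_1U$ is the convolution of $\zeta u$ with a Schwartz function. The same convolution applied to $u$ gives $\chi_1(T)u=u$. Therefore $\|u_1(t)-u(t)\|=O(t^{-\infty})$ as $t\to+\infty$. By Lemma~\ref{conormal} and the Plancherel theorem, $\Pi(u_1(t)-\Psi(t))\in L^2(dt)$.

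It follows that $z(t)=u(t)-\Psi(t)$ satisfies the hypotheses of Theorem~\ref{crit}. Hence
\[
f-\sum_\gamma W_\gamma(\chi_1h^\gamma)=\lim_{t\to\infty}e^{iTt}z(t)=0. \qedhere
\]
\end{proof}

\section{The main result. Examples}

\subsection{Classification}
We can now combine the results obtained.

\begin{theorem}\label{Main}
Let $\omega$ be a real trigonometric polynomial on $\T^2$, and let $\Lambda$ be an open interval of simple energies.
\begin{enumerate}[\rm(i)]
\item If $\Lambda$ is non-trapping, then the free wave operators are complete:
\[
\Ran W_\pm E_\Omega(\Lambda)=E(\Lambda)\Hac .
\]
\item If $\Lambda$ is trapping, then $W_\pm E_\Omega(\Lambda)=0$. The wave operators $W_\gamma$ of all attracting families over the components of $\Lh$ exist, are isometric and are asymptotically complete:
\[
\bigoplus_\gamma\Ran W_\gamma=E(\Lambda)\Hac .
\]
For $t\to-\infty$ the same is true with repelling families.
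\item In the trapping case, the absolutely continuous spectrum of $T$ in $\Lambda$ is the closure in $\Lambda$ of the union of the non-degenerate intervals on which $\rho$ has a constant rational value. It has infinite multiplicity.
\item In the trapping case, the singular continuous part of $T$ on $\Lambda$ is carried by a set $\mathcal N$ of Hausdorff dimension zero. On $\{\rho\notin\mathbb Q\}\setminus\mathcal N$ the spectrum is pure point, and the eigenfunctions decrease rapidly. The eigenvalues in $\Lh$ have finite multiplicities and do not accumulate in $\Lh$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Theorem~\ref{free}. Let $\Lambda$ be trapping. By \eqref{countable} and Theorem~\ref{irr}, the spectrum on $\Lambda\setminus(\Lh\cup\mathcal N)$ is pure point. Since $\mathcal N$ has measure zero, $E(\Lambda)\Hac=E(\Lh)\Hac$. So (ii) follows from Theorems~\ref{wave} and \ref{hyp}. Replacing $\omega$ by $-\omega$ interchanges the sheets and replaces $b$ by $b^{-1}$, which gives the statement for $t\to-\infty$.

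Each component of $\Lh$ carries at least one attracting family. Together with \eqref{countable} this yields (iii). Part (iv) follows from Theorem~\ref{irr} and Lemma~\ref{mourre}.
\end{proof}

For symbols of degree one the description covers all energies.

\begin{corollary}
Let $M=1$, and let $\omega$ depend on both variables. Then $\Ran W_\pm=\Hac$. On every trapping interval the spectrum is pure point, and the eigenvalues are dense.
\end{corollary}

\begin{proof}
There are finitely many critical values, and $\omega$ is constant on only finitely many coordinate circles. So all but finitely many energies are simple. Now use Theorem~\ref{Main}(i) and Theorem~\ref{small}.
\end{proof}

\subsection{Examples}

\begin{example}\label{three}
Consider three impenetrable particles at positions $z_1<z_2<z_3$ in $\Z$, with kinetic energy $\sum t_j\cos p_j$, where $t_j>0$. In the variables $n_l=z_{l+1}-z_l-1$, the Hamiltonian at total momentum $K$ is the Toeplitz operator with symbol
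\[
\omega=t_1\cos x+t_2\cos(x-y)+t_3\cos(y+K).
\]
Suppose that the middle particle is light, in the sense that $t_2>t_1+t_3$. Let $|\la|<t_2-t_1-t_3$. Then $\omega>\la$ for $x=y$, and $\omega<\la$ for $x=y+\pi$. So $\omega-\la$ has two simple zeros on each coordinate circle, and $\Sigma_\la$ consists of two curves of class $(1,1)$. Thus these energies are trapping.

For every $K$, the spectrum on this interval is pure point and the eigenvalues are dense. All states with such energies are superpositions of three-particle bound states, although there is no attraction between the particles.
\end{example}

\begin{example}
Let $\omega=\cos(x-y)+a\cos2x$ with $a=1/5$, and let $|\la|<1/2$. On $\Sigma_\la$ we have $|\sin(x-y)|>2a$. Hence $-v_1$ and $v_2$ both have the sign of $\sin(x-y)$, and $\la$ is trapping.

Two points of $\Sigma_\la$ on a vertical circle satisfy $y+y'=2x$. It follows that the cycles of period two are exactly those with vertices
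\[
x\in\{x_0,x_0+\pi\},\qquad y=x_0\pm\pi/2,\qquad\text{where } a\cos2x_0=\la .
\]
For $|\la|<a$ one such cycle is repelling and one is attracting. The attracting one has
\[
q=\bigg(\frac{1+2\sqrt{a^2-\la^2}}{1-2\sqrt{a^2-\la^2}}\bigg)^2 .
\]
So the spectrum in $(-a,a)$ is absolutely continuous apart from a discrete set of eigenvalues. A single operator $W_\gamma$ maps onto $E((-a,a))\Hac$. On compact subintervals this picture persists under small changes of the coefficients of $\omega$.
\end{example}

\end{document}
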